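# A short proof of Tanaka's two-weight theorem for positive dyadic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanaka characterized the boundedness of positive dyadic operators from $L^p(\sigma)$ to $L^q(\omega)$, $1<q<p<\infty$, by two discrete Wolff potentials. We prove his theorem in full generality, with explicit constants, from Hölder's inequality, Doob's maximal inequality and one summation by parts. The proof uses no principal cubes, corona decomposition, testing theorem or Wolff inequality.

## 1. Introduction

### The theorem

Let $\mathcal D$ be the family of dyadic cubes in $\mathbb R^n$, let $\sigma,\omega$ be nonnegative Radon measures, and let $K:\mathcal D\to[0,\infty)$. Put
$$
Tf=\sum_{Q\in\mathcal D}K(Q)\Big(\int_Q f\,d\sigma\Big)1_Q,
\qquad N=\|T\|_{L^p(\sigma)\to L^q(\omega)}\in[0,\infty].
$$
Write
$$
\lambda_Q=K(Q)\sigma(Q)\omega(Q),\qquad
\Lambda_Q=\sum_{R\subseteq Q}\lambda_R,\qquad
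\mathcal Q=\{Q\in\mathcal D:\lambda_Q>0\}.
$$
The two discrete Wolff potentials are
$$
U=\sum_{Q\in\mathcal Q}\frac{\lambda_Q}{\sigma(Q)}\Big(\frac{\Lambda_Q}{\omega(Q)}\Big)^{q-1}1_Q,
\qquad
V=\sum_{Q\in\mathcal Q}\frac{\lambda_Q}{\omega(Q)}\Big(\frac{\Lambda_Q}{\sigma(Q)}\Big)^{p'-1}1_Q,
$$
where $s'=s/(s-1)$. In the notation of [Ta], $U=\mathcal W^q_{K,\omega}[\sigma]$ and $V=\mathcal W^{p'}_{K,\sigma}[\omega]$. Indeed, $\int_Q\overline K_\omega(Q)\,d\sigma=\Lambda_Q/\omega(Q)$, likewise with $\sigma$ and $\omega$ exchanged, and the terms with $\lambda_Q=0$ vanish.

**Theorem** (Tanaka [Ta, Theorem 1.3], here with explicit constants). *Let $1<q<p<\infty$ and $1/r=1/q-1/p$. Set*
$$
A=\|U^{1/q}\|_{L^r(\sigma)},\qquad B=\|V^{1/p'}\|_{L^r(\omega)}.
$$
*Then*
$$
N\le 2p'q\,(A+B),\tag{1}
$$
$$
A\le (er/q)^{1/q}N,\qquad B\le (er/p')^{1/p'}N.\tag{2}
$$
*In particular, $T$ is bounded if and only if $A$ and $B$ are finite, and $N\asymp_{p,q}\max(A,B)$.*

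### Previous work

Cascante, Ortega and Verbitsky proved that the potential conditions are necessary, and characterized boundedness under an additional oscillation hypothesis on $(K,\sigma)$ [COV1, COV2]. Tanaka [Ta] proved sufficiency in general. His proof has two main ingredients.

The first is the parallel corona decomposition of [LSSU], as used by Hytönen [Hy]. One constructs two families of principal cubes, groups the terms by their pairs of stopping parents, and estimates modified functions on each corona.

The second is the discrete Wolff inequality of [COV1]:
$$
\int\Big(\sum_Q\frac{\alpha_Q}{\mu(Q)}1_Q\Big)^s d\mu
\lesssim_s\sum_Q\alpha_Q\Big(\frac1{\mu(Q)}\sum_{R\subseteq Q}\alpha_R\Big)^{s-1}
\qquad(\alpha_Q\ge0,\ 1<s<\infty).
$$

Hänninen, Hytönen and Li [HHL] gave another proof, through a sequential testing theorem valid for all $1<p,q<\infty$. It uses both ingredients. The recent extension of sequential testing to filtered spaces by Gonçalves and Lorist [GL] also uses two families of principal stopping times.

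Hänninen and Verbitsky [HV] reformulated the boundedness of $T$ in terms of monotone sequences and their telescoping increments. They obtained an alternative characterization by a pair of two-weight maximal inequalities. To reach Tanaka's theorem by that route, one must still bound those maximal operators in terms of the potentials.

### What is new

The contribution of this note is the proof of (1) in Section 3. It uses neither of Tanaka's two ingredients and passes through no intermediate characterization.

We sort the cubes into three classes by two numerical inequalities. On the first two classes, the potentials control the bilinear form term by term. On the third, both inequalities fail, and this is exactly what makes a summation by parts telescope.

Sorting cubes by a numerical inequality goes back to Nazarov. In [NTV, Tr], for $p=q$, a different splitting into two classes is followed by a Bellman function or stopping-time argument. Monotone sequences and their increments appear in [HV], as noted above. The new step is the three-way splitting, with summation by parts along the third class only.

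The proof of (2) is a streamlined form of the argument in [COV1, Ta], with the same test function.

## 2. Preliminaries

Cubes outside $\mathcal Q$ contribute nothing to $Tf$, $\omega$-almost everywhere. From now on, all cubes belong to $\mathcal Q$. Since $|Tf|\le T|f|$, it is enough to consider nonnegative functions.

**Finitely many cubes.** Replace $K$ by $K1_{\mathcal Q_j}$, where the finite families $\mathcal Q_j$ increase to $\mathcal Q$. The resulting versions of $Tf,U,V$ increase to the original ones. By monotone convergence, so do the resulting versions of $N,A,B$. We may therefore assume that $\mathcal Q$ is finite and nonempty. Then $0<A,B<\infty$.

**Duality and symmetry.** Write $\langle h\rangle_Q^\mu=\mu(Q)^{-1}\int_Qh\,d\mu$. Then $N$ is the best constant in
$$
\int Tf\cdot g\,d\omega=\sum_Q\lambda_Q\langle f\rangle_Q^\sigma\langle g\rangle_Q^\omega
\le N\|f\|_{L^p(\sigma)}\|g\|_{L^{q'}(\omega)}.\tag{3}
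$$
The exchange $(\sigma,p)\leftrightarrow(\omega,q')$ preserves $N$ and $r$, and swaps $(U,A)$ with $(V,B)$. Note also that
$$
(p/q)'=r/q,\qquad (q'/p')'=r/p'.
$$

**Doob's inequality.** For $\mu\in\{\sigma,\omega\}$, let $M_\mu h=\max_Q\langle h\rangle_Q^\mu1_Q$. Then
$$
\|M_\mu h\|_{L^s(\mu)}\le s'\|h\|_{L^s(\mu)}\qquad(1<s<\infty).\tag{4}
$$
A proof of this classical inequality is recalled in Section 5.

## 3. Sufficiency: proof of (1)

Let $0\le f\in L^p(\sigma)$ and $0\le g\in L^{q'}(\omega)$. Put
$$
F=M_\sigma f,\qquad G=M_\omega g,\qquad a_Q=\inf_QF,\qquad b_Q=\inf_QG.
$$
Then $\langle f\rangle_Q^\sigma\le a_Q$ and $\langle g\rangle_Q^\omega\le b_Q$. By (3), (4) and homogeneity, it suffices to prove that
$$
\sum_Q\lambda_Qa_Qb_Q\le2(A+B)
\qquad\text{when }\ \|F\|_{L^p(\sigma)}=\|G\|_{L^{q'}(\omega)}=1.\tag{5}
$$
(If either norm is zero, the sum in (3) is zero.) With this normalization, Hölder's inequality gives
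$$
\begin{aligned}
\sum_Q\lambda_Q\Big(\frac{\Lambda_Q}{\omega(Q)}\Big)^{q-1}a_Q^q&\le\int F^qU\,d\sigma\le A^q,\\
\sum_Q\lambda_Q\Big(\frac{\Lambda_Q}{\sigma(Q)}\Big)^{p'-1}b_Q^{p'}&\le\int G^{p'}V\,d\omega\le B^{p'}.
\end{aligned}\tag{6}
$$

Cover $\mathcal Q$ by the three classes
$$
\begin{aligned}
\mathcal A&=\{Q:\ A\,\omega(Q)\,b_Q^{q'-1}\le\Lambda_Qa_Q\},\\
\mathcal B&=\{Q:\ B\,\sigma(Q)\,a_Q^{p-1}\le\Lambda_Qb_Q\},\\
\mathcal E&=\mathcal Q\setminus(\mathcal A\cup\mathcal B).
\end{aligned}
$$

**The classes $\mathcal A$ and $\mathcal B$.** Since $(q'-1)(q-1)=1$, every $Q\in\mathcal A$ satisfies
$$
b_Q\le A^{1-q}\Big(\frac{\Lambda_Q}{\omega(Q)}\Big)^{q-1}a_Q^{q-1}.
$$
Multiply by $\lambda_Qa_Q$, sum, and use (6). Arguing symmetrically for $\mathcal B$, we get
$$
\sum_{Q\in\mathcal A}\lambda_Qa_Qb_Q\le A,\qquad
\sum_{Q\in\mathcal B}\lambda_Qa_Qb_Q\le B.\tag{7}
$$

**The class $\mathcal E$.** For $R\in\mathcal E$, let $\widehat R$ be the smallest cube of $\mathcal E$ strictly containing $R$. For a sequence $c=(c_R)$, put $\Delta_Rc=c_R-c_{\widehat R}$, where $c_{\widehat R}=0$ if there is no such cube. The cubes containing a given cube form a chain, so
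$$
c_Q=\sum_{R\in\mathcal E,\ R\supseteq Q}\Delta_Rc\qquad(Q\in\mathcal E).\tag{8}
$$
In particular, $\sum_{R\in\mathcal E}\Delta_R(a^p)1_R(x)=a_Q^p\le F(x)^p$, where $Q$ is the smallest cube of $\mathcal E$ containing $x$. If there is no such cube, the sum is zero. Integrating, and doing the same for $b$, gives
$$
\sum_{R\in\mathcal E}\sigma(R)\Delta_R(a^p)\le1,\qquad
\sum_{R\in\mathcal E}\omega(R)\Delta_R(b^{q'})\le1.\tag{9}
$$
Since $0\le a_{\widehat R}\le a_R$ and $0\le b_{\widehat R}\le b_R$, all the increments below are nonnegative, and
$$
\Delta_R(ab)\le b_R\Delta_Ra+a_R\Delta_Rb,\qquad
a_R^{p-1}\Delta_Ra\le\Delta_R(a^p),\qquad
b_R^{q'-1}\Delta_Rb\le\Delta_R(b^{q'}).\tag{10}
$$
Therefore
$$
\begin{aligned}
\sum_{Q\in\mathcal E}\lambda_Qa_Qb_Q
&=\sum_{R\in\mathcal E}\Delta_R(ab)\sum_{Q\in\mathcal E,\ Q\subseteq R}\lambda_Q
&&\text{by (8)}\\
&\le\sum_{R\in\mathcal E}\big(\Lambda_Rb_R\,\Delta_Ra+\Lambda_Ra_R\,\Delta_Rb\big)
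&&\text{by (10)}\\
&\le\sum_{R\in\mathcal E}\big(B\sigma(R)a_R^{p-1}\Delta_Ra+A\omega(R)b_R^{q'-1}\Delta_Rb\big)
&&\text{as }R\notin\mathcal A\cup\mathcal B\\
&\le B+A
&&\text{by (10) and (9).}
\end{aligned}
$$
Together with (7), this proves (5), and hence (1). $\qquad\blacksquare$

## 4. Necessity: proof of (2)

Let $0\le h\in L^{p/q}(\sigma)$, and put
$$
t_Q=(\langle h\rangle_Q^\sigma)^{1/q},\qquad f=(M_\sigma h)^{1/q},\qquad g=(M_\omega Tf)^{q-1}.
$$
Since $f\ge t_Q$ on $Q$,
$$
\int_QTf\,d\omega\ge\sum_{R\subseteq Q}\lambda_R\langle f\rangle_R^\sigma\ge t_Q\Lambda_Q.
$$
Hence $g\ge(t_Q\Lambda_Q/\omega(Q))^{q-1}$ on $Q$, and so
$$
\int hU\,d\sigma
=\sum_Q\lambda_Qt_Q\Big(\frac{t_Q\Lambda_Q}{\omega(Q)}\Big)^{q-1}
\le\sum_Q\lambda_Q\langle f\rangle_Q^\sigma\langle g\rangle_Q^\omega
=\int Tf\,(M_\omega Tf)^{q-1}\,d\omega.
$$
By Hölder's inequality, (4) and the bound $(q')^{q-1}\le e$, the last integral is at most
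$$
e\|Tf\|_{L^q(\omega)}^q
\le eN^q\|M_\sigma h\|_{L^{p/q}(\sigma)}
\le\frac{er}{q}N^q\|h\|_{L^{p/q}(\sigma)}.
$$
By duality, $A^q=\|U\|_{L^{r/q}(\sigma)}\le(er/q)N^q$. The bound for $B$ follows by symmetry. $\qquad\blacksquare$

This completes the proof of the theorem.

## 5. Two remarks

In this section, the increments $\Delta$ are taken along $\mathcal Q$ instead of $\mathcal E$. Formulas (8) and (9) hold for this family with the same proofs.

**The proof of Doob's inequality.** Let $0\le h\in L^s(\mu)$ and $c_Q=\max_{R\supseteq Q}\langle h\rangle_R^\mu$. By (8), $(M_\mu h)^t=\sum_Q\Delta_Q(c^t)1_Q$ for every $t>0$. For $0\le y\le x$,
$$
x^s-y^s=\int_y^xsz^{s-1}\,dz\le s'x\,(x^{s-1}-y^{s-1}).
$$
Moreover, $c_Q=\langle h\rangle_Q^\mu$ whenever $\Delta_Qc\ne0$. Thus
$$
\int(M_\mu h)^s\,d\mu
\le s'\sum_Q\mu(Q)\langle h\rangle_Q^\mu\,\Delta_Q(c^{s-1})
=s'\int h\,(M_\mu h)^{s-1}\,d\mu.
$$
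The left side is finite because $\mathcal Q$ is finite, so Hölder's inequality gives (4).

**The range $p\le q$.** Section 3 uses the assumption $q<p$, and the definitions of the positive numbers $A$ and $B$, only through (6). It therefore also proves the testing theorem of [NTV, LSU] for $1<p\le q<\infty$. Put
$$
\tau_R=\sum_{Q\subseteq R}K(Q)\sigma(Q)1_Q,\qquad
\mathfrak T=\sup_R\frac{\|\tau_R\|_{L^q(\omega)}}{\sigma(R)^{1/p}},
$$
and define $\mathfrak T^*$ by the exchange $(\sigma,p)\leftrightarrow(\omega,q')$. Truncating $K$ does not increase these constants, so we may again take $\mathcal Q$ finite.

Let $w_Q=\lambda_Q(\Lambda_Q/\omega(Q))^{q-1}$. For $Q\subseteq R$ we have $\Lambda_Q/\omega(Q)\le\langle\tau_R\rangle_Q^\omega$. As in Section 4, this gives
$$
\sum_{Q\subseteq R}w_Q\le\int\tau_R\,(M_\omega\tau_R)^{q-1}\,d\omega\le e\,\mathfrak T^q\sigma(R)^{q/p}.
$$
With $a_Q$ normalized as in (5), apply (8) to $a^p$, then Minkowski's inequality in $\ell^{q/p}(w)$, then (9):
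$$
\Big(\sum_Qw_Qa_Q^q\Big)^{p/q}
\le\sum_R\Delta_R(a^p)\Big(\sum_{Q\subseteq R}w_Q\Big)^{p/q}
\le e^{p/q}\,\mathfrak T^p.
$$
By this estimate and its symmetric counterpart, the two sums in (6) are at most $A^q$ and $B^{p'}$ if we now take $A=e^{1/q}\mathfrak T$ and $B=e^{1/p'}\mathfrak T^*$. The rest of Section 3 applies unchanged and yields the upper bound in
$$
\max(\mathfrak T,\mathfrak T^*)\le N\le2p'q\,\big(e^{1/q}\mathfrak T+e^{1/p'}\mathfrak T^*\big).
$$
The lower bound follows from $\tau_R\le T1_R$ and symmetry.
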